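\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=35truemm,bottom=35truemm,left=30truemm,right=30truemm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks
\title[Strong transience and quadratic wave equations]{Strong transience of subordinated Laplacians and the stability of quadratic wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when small solutions of \(\partial_t^2u+(-\Delta)^\sigma u=u^2\) on \(\R^n\), with \(n\ge2\) and \(0<\sigma<1\), exist for all time and stay bounded. This happens exactly when the associated stable process is strongly transient, that is, when \(n>4\sigma\). For \(n<4\sigma\), small nonzero Schwartz data lead to blow-up, and we find the exponent of the lifespan.
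\end{abstract}
\maketitle

\section{Introduction}
For an operator \(A=\Phi(-\mathcal L+\mu)\), built from a Markov generator \(\mathcal L\), a signed measure \(\mu\) and a Bernstein function \(\Phi\), the behaviour at the bottom of the spectrum is reflected in the wave equation \(\partial_t^2w+Aw=0\). Sobajima \cite{So25} and Ooi and Sobajima \cite{OS26} proved, under mild assumptions, that subcriticality of \(A\) keeps waves with initial velocity in \(C_c\) bounded in \(L^2\). Analytically, subcriticality means \(C_c\subset R(A^{1/2})\), where \(R\) denotes the range. Probabilistically, it means transience. We ask which property of \(A\) keeps waves bounded when a nonlinear term is present. We treat the basic subordinated operator \(A=(-\Delta)^\sigma\), \(0<\sigma<1\), and the equation
\begin{equation}\label{eq:NLW}
\begin{cases}
\partial_t^2u+Au=F(u)&\text{in }(0,\infty)\times\R^n,\\
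u(0)=\eps u_0,\quad \partial_tu(0)=\eps u_1&\text{in }\R^n,
\end{cases}
\end{equation}
with \(F(u)=u^2\) as the main case.

For \(\sigma=1\), this is the quadratic case of the Strauss conjecture. Small solutions can blow up when \(n\le4\), and they are global when \(n\ge5\); see \cite{J79,L90,GLS97,YZ06} and the references there. That theory uses finite propagation speed, Lorentz invariance and positive exponential solutions, none of which is available for \(\sigma<1\). Kato's test function argument \cite{K80} has a nonlocal version (see \cite{DF21}), but for \(u^2\) it needs a sign condition and reaches at best \(n\le3\sigma\). Sharp results for some \(\sigma>1\) are given in \cite{EL19}. As far as we know, the threshold for \(0<\sigma<1\) has not been determined.

We prove that, for \(n\ge2\), small solutions of the quadratic equation are global and bounded if and only if \(C_c\subset R(A)\) (Theorem \ref{thm:equiv}). This condition is the strong transience of the \(2\sigma\)-stable process, and it reads \(n>4\sigma\). When it holds, we obtain global existence and scattering for every smooth \(F\) that vanishes to second order (Theorem \ref{thm:global}). When \(n<4\sigma\), every nonzero pair of Schwartz data blows up for small \(\eps\), with no sign condition, at a time \(\eps^{-2\sigma/(4\sigma-n)+o(1)}\) (Theorem \ref{thm:blowup}). For comparison, we also record that subcriticality is necessary, and not only sufficient, for the boundedness of linear waves (Corollary \ref{cor:linear}).

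The threshold has a simple explanation. A wave of unit frequency keeps its \(L^2\)-mass in the region \(|x|\lesssim t\), while low frequencies travel as far as \(t^{1/\sigma}\gg t\). Seen from that distance, \(u^2\) is a point source of strength \(\eps^2\). The response is \(\eps^2\) times the Green function of \(A\), and its square is in turn a source. Stability therefore requires the Green function to be square integrable at infinity.

The main difficulty is to prove existence up to this threshold, because the response is not a dispersive wave and is too large to be treated as an error. We subtract it using the scaling vector field, at the cost of derivatives. We recover these from a top-order estimate that is allowed to grow polynomially. The ingredients are vector fields \cite{Kl85}, normal forms \cite{Sh85} and Kato smoothing \cite{K66}. Smoothing was combined with vector fields in \cite{KSS02}, and the scaling field was used for a fractional dispersion relation in \cite{GMS12}. For blow-up we follow the strategy of \cite{YZ06,ISW19}, which sets a lower bound from a linear wave against a test function estimate, and we use the critical iteration of \cite{IS19}. A related low-frequency obstruction to scattering for Schr\"odinger equations is due to Miyazaki and Sobajima \cite{MS}.

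Some cases remain open. At the single point \((n,\sigma)=(2,1/2)\) we show that small solutions do not stay bounded, but not that they blow up in finite time. We do not treat \(n=1\), non-integer powers, or nonlinear equations for other Bernstein functions.

Section \ref{sec:linear} deals with linear waves, and Section \ref{sec:main} states the main theorems. Existence is proved in Section \ref{sec:exist} and applied to blow-up in Section \ref{sec:blowup}. Section \ref{sec:examples} gives examples, and Appendix \ref{app} contains the estimates for the free evolution.

We write \(\|\cdot\|_p\) for the norm of \(L^p(\R^n)\), \(\la x\ra=(1+|x|^2)^{1/2}\) and \(a_+=\max\{a,0\}\). The notation \(a\lesssim b\) means \(a\le Cb\), where \(C\) may depend on \(n,\sigma,F,u_0,u_1\) and on the parameter \(\delta\) below.

\section{Subcriticality and boundedness of linear waves}\label{sec:linear}
Let \(A=\Phi(-\mathcal L+\mu)\) be a subordinated Schr\"odinger operator on \(L^2(E;m)\) as in \cite{OS26}. We assume their condition (IB): \(\Phi\) has a positive drift, or its L\'evy measure charges every interval \((0,r)\). By \cite[Section 3]{OS26}, \(A\) is subcritical if and only if \(R(A^{1/2})\) contains a nonzero non-negative function. Let \(w_g(t)=A^{-1/2}\sin(tA^{1/2})g\) be the wave with initial data \((0,g)\). The following consequence of the spectral theorem is elementary.

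\begin{proposition}\label{prop:linear}
For \(g\in L^2(E;m)\), the wave \(w_g\) is bounded in \(L^2(E;m)\) if and only if \(g\in R(A^{1/2})\).
\end{proposition}
\begin{proof}
Let \(\nu\) be the spectral measure of \(g\), and put \(I=\int\lambda^{-1}d\nu(\lambda)\) with \(0^{-1}=\infty\). Then \(g\in R(A^{1/2})\) if and only if \(I<\infty\). We have \(\|w_g(t)\|^2=\int\lambda^{-1}\sin^2(t\sqrt\lambda)\,d\nu\le I\), where the integrand equals \(t^2\) at \(\lambda=0\). For every \(\lambda\ge0\), the mean of the integrand over \([0,T]\) tends to \((2\lambda)^{-1}\). Fatou's lemma gives \(I\le2\sup_t\|w_g(t)\|^2\).
\end{proof}

\begin{corollary}\label{cor:linear}
The operator \(A\) is subcritical if and only if \(w_g\) is bounded in \(L^2(E;m)\) for some nonzero \(g\ge0\).
\end{corollary}

In \cite[Section 4]{OS26}, boundedness of waves was shown to imply the subcriticality of the powers of order less than one. The corollary removes that loss.

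\section{Strong transience and boundedness of nonlinear waves}\label{sec:main}
From now on \(n\ge2\), \(0<\sigma<1\) and \(A=(-\Delta)^\sigma\) on \(\R^n\). Since \(n>2\sigma\), this operator is always subcritical. The data \(u_0,u_1\) are real Schwartz functions, \(0<\eps\le1\), and \(F\in C^\infty(\R;\R)\) satisfies \(F(0)=F'(0)=0\).

We have \(\|A^{-1/2}\sin(tA^{1/2})\|_{H^s\to H^s}\le t\). The usual contraction argument and Moser's estimate therefore give a unique maximal solution of \eqref{eq:NLW}, which lies in \(C^2([0,T_\eps);H^s)\) for all \(s\). If the lifespan \(T_\eps\) is finite, then \(\|u(t)\|_\infty\) is unbounded as \(t\uparrow T_\eps\).

\begin{definition}[cf.\ \cite{SW04}]
A L\'evy process \((X_t)\) is \emph{strongly transient} if \(\int_0^\infty t\,\mathbb P(|X_t|\le r)\,dt<\infty\) for every \(r>0\). We call a solution of \eqref{eq:NLW} \emph{globally bounded} if \(T_\eps=\infty\) and \(\sup_{t\ge0}(\|u(t)\|_{H^1}+\|\partial_tu(t)\|_2)<\infty\).
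\end{definition}

\begin{theorem}\label{thm:equiv}
Let \(n\ge2\), \(0<\sigma<1\) and \(F(u)=u^2\). The following conditions are equivalent.
\begin{enumerate}
\item For every \((u_0,u_1)\), the solution is globally bounded for all sufficiently small \(\eps\).
\item For some \((u_0,u_1)\ne(0,0)\), the solution is globally bounded for a sequence \(\eps\to0\).
\item \(C_c(\R^n)\subset R(A)\).
\item The process generated by \(-A\) is strongly transient.
\item \(n>4\sigma\).
\end{enumerate}
\end{theorem}

Each side of the threshold has a quantitative form.

\begin{theorem}\label{thm:global}
Let \(n>4\sigma\), and let \(F\) be any function as above. For all sufficiently small \(\eps\), we have \(T_\eps=\infty\) and
\[
\|u(t)\|_{H^1}+\|A^{-1/2}\partial_tu(t)\|_{H^1}\lesssim\eps,\qquad |u(t,x)|\lesssim\frac{\eps}{1+t+|x|^{n/2}}.
\]
Moreover, \(e^{itA^{1/2}}(u+iA^{-1/2}\partial_tu)\) converges in \(L^2\) as \(t\to\infty\).
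\end{theorem}

\begin{theorem}\label{thm:blowup}
Let \(n\le4\sigma\), \(F(u)=u^2\) and \((u_0,u_1)\ne(0,0)\). The following hold for all sufficiently small \(\eps\).
\begin{enumerate}
\item If \(n<4\sigma\), then \(T_\eps\lesssim\eps^{-2\sigma/(4\sigma-n)}\), and
\[
\lim_{\eps\to0}\frac{\log T_\eps}{\log(1/\eps)}=\frac{2\sigma}{4\sigma-n}.
\]
\item If \((n,\sigma)=(3,3/4)\), then \(T_\eps\le\exp(C\eps^{-2})\).
\item If \((n,\sigma)=(2,1/2)\), then the solution is not globally bounded.
\end{enumerate}
In cases \((2)\) and \((3)\), \(T_\eps\) grows faster than every power of \(1/\eps\).
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
A function \(g\in C_c\) lies in \(R(A)\) if and only if \(|\xi|^{-2\sigma}\hat g\in L^2\). Since \(\hat g\) is continuous and may be nonzero at the origin, (3) and (5) are equivalent. Scaling gives \(\mathbb P(|X_t|\le r)\sim c_rt^{-n/(2\sigma)}\) as \(t\to\infty\), so (4) and (5) are equivalent. Theorem \ref{thm:global} shows that (5) implies (1), which contains (2). By Theorem \ref{thm:blowup}, (2) implies (5).
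\end{proof}

\section{Existence of small solutions}\label{sec:exist}
Put
\[
\omega=A^{1/2},\qquad s_c=\frac n2-2\sigma,\qquad \rho(t,x)=\frac1{1+t+|x|^{n/2}}.
\]
The function \(U=u+i\omega^{-1}\partial_tu\) satisfies \((\partial_t+i\omega)U=i\omega^{-1}F(u)\). Hence \eqref{eq:NLW} becomes
\[
U=e^{-it\omega}U_0+\mathcal IF(\re U),\qquad \mathcal IG(t)=i\int_0^te^{-i(t-s)\omega}\omega^{-1}G(s)\,ds,
\]
where \(U_0=\eps(u_0+i\omega^{-1}u_1)\). Note that \(\omega^{-1}\) maps \(L^1\cap L^2\) into \(L^2\), because \(n>2\sigma\).

For \(N\in2^{\mathbb Z}\), let \(P_N\) be a real radial Littlewood--Paley decomposition, with \(P_N\) supported in \(N/2\le|\xi|\le2N\). Put \(\lambda_N=\min\{N,N^{-1}\}\).

We treat both signs of \(s_c\) at once. Fix \(\delta>0\) with \(3\delta\le\min\{1,n/2-\sigma\}\), and let \(T_*\in[2,\infty]\). We allow \(T_*=\infty\) only if \(3\delta\le s_c\). Put
\[
N_*=T_*^{-1/\sigma},\qquad K=\sup_{N_*<r\le1}r^{s_c-3\delta}\in[1,\infty).
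\]
Then
\begin{equation}\label{eq:K}
N^{s_c}\le KN^{3\delta}\quad(N_*<N\le1),\qquad T_*N^{n/2-\sigma}\le KN^{3\delta}\quad(N\le N_*).
\end{equation}
No constant below depends on \(T_*\).

\begin{proposition}\label{prop:exist}
There is \(c>0\) such that \(K\eps\le c\) implies \(T_\eps\ge T_*\) and
\[
\|U(t)\|_{H^1}\lesssim\eps,\qquad|u(t,x)|\lesssim\eps\rho(t,x)\qquad(0\le t<T_*).
\]
If \(T_*=\infty\), then \(e^{it\omega}U(t)\) also converges in \(L^2\).
\end{proposition}

For \(s_c>0\) we may take \(T_*=\infty\) and \(K=1\), which gives Theorem \ref{thm:global}.

To prove the proposition, we use the vector fields
\[
\partial_j,\qquad\Omega_{ij}=x_i\partial_j-x_j\partial_i,\qquad S=\sigma t\partial_t+x\cdot\nabla.
\]
Let \(Z^\alpha\) denote a product of \(|\alpha|\) of these fields, and let \(\hat Z^\alpha\) be the same product with \(S\) replaced by \(S+2\sigma\). A norm or absolute value of \(Z^{\le l}f\) means the sum over all \(|\alpha|\le l\).

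The operator \(\mathcal I\) commutes with translations and rotations. For \(G_r(t,x)=G(r^\sigma t,rx)\), it satisfies \((\mathcal IG)_r=r^{2\sigma}\mathcal I(G_r)\). Differentiating these identities, we obtain
\begin{equation}\label{eq:comm}
Z^\alpha\mathcal IG=\mathcal I\hat Z^\alpha G.
\end{equation}
Likewise \(Se^{-it\omega}f=e^{-it\omega}(x\cdot\nabla f)\). We consider only functions \(U\) with \(Z^\alpha U\in C([0,\infty);L^2)\) for all \(\alpha\). By \eqref{eq:comm} and Sobolev's inequality, the map \(U\mapsto e^{-it\omega}U_0+\mathcal IF(\re U)\) preserves this class.

Let \(m_0\) and \(C_n\) be the constants of Lemmas \ref{lem:decay} and \ref{lem:normal}, and put
\[
\kappa=\frac1{2C_n+2},\qquad\gamma=\frac{\kappa\delta}4,\qquad\beta=\frac{\delta\gamma}3,\qquad d=n+m_0+3.
\]
Choose an integer \(k_0\ge d+1+3/\beta\), and set
\[
k=2k_0,\qquad a_l=\beta(l-k_0-d)_+.
\]
Thus \(a_l=0\) for \(l\le k_0+d\), \(a_{l+1}\le a_l+\beta\), and \(a_{k-1}\ge3\). Let \(Q_t=(0,t)\times\R^n\) and
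\[
\|f\|_Y=\|f\|_2+\sup_{N\le1}N^{-\delta}\|P_Nf\|_2.
\]

\begin{definition}
The norm \(\|U\|_X\) is the least \(B\) such that, for all \(0\le t<T_*\),
\begin{align}
|P_NZ^{\le k_0}U(t,x)|&\le B\lambda_N^\delta\,\rho(t,x)&&\text{for all }N\text{ and }x,\tag{X1}\\
\|Z^{\le l}U(t)\|_Y&\le B(1+t)^{a_l}&&\text{for }0\le l\le k,\tag{X2}\\
\|\rho^{1/2}Z^{\le k}\re U\|_{L^2(Q_t)}&\le B(1+t)^2.\tag{X3}
\end{align}
\end{definition}

\begin{lemma}\label{lem:main}
Suppose that \(U=e^{-it\omega}U_0+\mathcal IF(\re U^\flat)\), and that \(\|U\|_X\) and \(\|U^\flat\|_X\) are at most \(B\le1\). Then \(\|\mathcal IF(\re U)\|_X\lesssim KB^2\).
\end{lemma}

\begin{proof}
Write \(u=\re U\). For \(|\alpha|\le l\le k\), put \(G=\hat Z^\alpha F(u)\) and \(V=\mathcal IG=Z^\alpha\mathcal IF(u)\).

\emph{Step 1: the source.}
When the chain rule is applied to \(G\), each term has at most one factor of order greater than \(k_0\). Summing (X1) over \(N\), we get
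\begin{equation}\label{eq:G0}
|G|\lesssim|Z^{\le k_0}u|\,|Z^{\le l}u|\lesssim B\rho\,|Z^{\le l}u|.
\end{equation}
By (X2) and \(a_{k_0}=0\), this gives
\begin{equation}\label{eq:G1}
\|G\|_1+\|\rho^{-1}G\|_2\lesssim B^2(1+t)^{a_l}.
\end{equation}
For \(N\le N_*\), Bernstein's inequality and \eqref{eq:K} yield
\begin{equation}\label{eq:verylow}
T_*\|\omega^{-1}P_NG\|_2+\|P_NV\|_2\lesssim KB^2N^{3\delta}(1+t)^{a_l}.
\end{equation}
For \(N>N_*\) and \(l\le k-2\), we claim that
\begin{equation}\label{eq:G2}
\max\{1,N^{-2\sigma}\}\bigl(\|P_NG\|_2+\|P_NSG\|_2+\|P_N(x\cdot\nabla G)\|_2\bigr)\lesssim KB^2\lambda_N^{3\delta}(1+t)^{a_{l+2}}.
\end{equation}
If \(N\le1\), write \(x\cdot\nabla G=\operatorname{div}(xG)-nG\). Since \(|x|\rho\le|x|^{1-n/2}\) and \(n\ge2\),
\[
\|P_N(xG)\|_2\lesssim N^{n/2}\|xG\|_{L^1(|x|\le1/N)}+\|xG\|_{L^2(|x|>1/N)}\le N^{n/2-1}\bigl(\|G\|_1+\|\rho^{-1}G\|_2\bigr).
\]
Hence all three norms in \eqref{eq:G2} are \(\lesssim N^{n/2}B^2(1+t)^{a_{l+1}}\), and \eqref{eq:K} applies. If \(N>1\), use \(\|P_Nf\|_2\lesssim N^{-1}\|\nabla f\|_2\), the bound \(\la x\ra\rho\lesssim1\), and \eqref{eq:G1} at order \(l+2\). This proves the claim.

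\emph{Step 2: the highest orders.}
Let \(\mathcal W=\re\mathcal I\), acting on real functions. For finite \(T\in[1,T_*]\), put \(\rho_T=\rho(T,\cdot)\). Summing Lemma \ref{lem:smooth} over \(N\) by means of \eqref{eq:K}, we see that \(\rho_T^{1/2}\mathcal W\rho_T^{1/2}\) has norm \(\lesssim K\) on \(L^2(Q_T)\). We also have \(\rho/\rho_T\le(1+T)/(1+t)\) on \(Q_T\). By \eqref{eq:G0},
\[
\|\rho_T^{1/2}\re V\|_{L^2(Q_T)}\lesssim KB\Bigl\|\Bigl(\frac{1+T}{1+t}\Bigr)^{1/2}\rho^{1/2}Z^{\le k}u\Bigr\|_{L^2(Q_T)}\lesssim KB^2T^2.
\]
In the last inequality we applied (X3) on dyadic time intervals. Since \(\rho\lesssim\rho_T\) when \(t\ge T/2\) or \(T\le2\), another dyadic sum gives (X3) for \(\mathcal IF(u)\), with constant \(CKB^2\).

Hardy's inequality gives \(\|P_N|x|^{-n/4}\|_{2\to2}\lesssim N^{n/4}\). For \(N_*<N\le1\), it follows that
\[
\|\omega^{-1}P_NG\|_2\lesssim N^{s_c/2}\|\rho^{-1/2}G\|_2\le KN^{3\delta/2}\|\rho^{-1/2}G\|_2.
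\]
Moreover \(\|\omega^{-1}P_{>1}G\|_2\lesssim\|\rho^{-1/2}G\|_2\). By \eqref{eq:G0} and (X3), we have \(\int_0^t\|\rho^{-1/2}G\|_2\,ds\lesssim B^2(1+t)^3\). Together with \eqref{eq:verylow} and \(a_{k-1}\ge3\), this gives (X2) for \(\mathcal IF(u)\) when \(l=k-1\) or \(l=k\).

For \(l\le k-2\), we shall prove
\begin{equation}\label{eq:descent}
\|P_NV(t)\|_2\lesssim KB^2\lambda_N^{2\delta}(1+t)^{a_l}\qquad\text{for all }N,
\end{equation}
which gives the remaining cases of (X2). By \eqref{eq:verylow}, we may assume \(N>N_*\). Put \(\tau_N=\lambda_N^{-1/\gamma}\ge1\).

\emph{Step 3: proof of \eqref{eq:descent} for \(t\le\tau_N\).}
For \(t\le1\), the estimate follows directly from \eqref{eq:G2}. For \(t\ge1\), we subtract the static response \(A^{-1}G\) and use the scaling field:
\[
(\partial_t+i\omega)P_N(V-A^{-1}G)=-A^{-1}P_N\partial_tG=-\frac1{\sigma t}A^{-1}P_N(SG-x\cdot\nabla G).
\]
Integrating from \(1\) to \(t\) and using \eqref{eq:G2}, we obtain
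\[
\|P_NV(t)\|_2\lesssim KB^2\lambda_N^{3\delta}(1+t)^{a_{l+2}}\log(2+t)\lesssim KB^2\lambda_N^{3\delta}(1+t)^{a_l+3\beta}.
\]
Since \((1+t)^{3\beta}\lesssim\tau_N^{3\beta}=\lambda_N^{-\delta}\), this proves \eqref{eq:descent}.

\emph{Step 4: proof of \eqref{eq:descent} for \(t>\tau_N\).}
It is enough to show that
\begin{equation}\label{eq:incr}
\Bigl\|\int_T^te^{is\omega}\omega^{-1}P_NG(s)\,ds\Bigr\|_2\lesssim B^2T^{a_l-2\gamma}\qquad(\tau_N\le T\le t\le2T,\ t<T_*).
\end{equation}
Indeed, summing over \(T=2^j\tau_N\) then gives at most \(CB^2\lambda_N^2t^{a_l}\). In this range \(\lambda_N\ge T^{-\gamma}\), so \(\|\omega^{-1}P_N\|_{2\to2}\lesssim T^\gamma\).

Write \(F(u)=\frac12F''(0)u^2+F_3(u)\). As in Step 1, \(\|\hat Z^\alpha F_3(u)\|_2\lesssim B^3T^{a_l-2}\). Hence \(F_3\) contributes at most \(CB^3T^{a_l+\gamma-1}\) to \eqref{eq:incr}.

The rest of \(G\) is a linear combination of products \(V_1V_2\). Here \(V_j\) is \(Z^{\alpha_j}U\) or its complex conjugate, with \(|\alpha_1|\le l\) and \(|\alpha_2|\le k_0\). Let \(\eta=T^{-\kappa}\) and \(\Pi=\sum_{\eta\le N'\le1/\eta}P_{N'}\). By (X1), and by (X2) at orders \(l\) and \(l+1\),
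\begin{align*}
\|V_1\|_2+\|\Pi V_1\|_2&\lesssim BT^{a_l},&\|(1-\Pi)V_1\|_2&\lesssim B\eta^\delta T^{a_l+\beta},\\
\|V_2\|_\infty+\|\Pi V_2\|_\infty&\lesssim BT^{-1},&\|(1-\Pi)V_2\|_\infty&\lesssim B\eta^\delta T^{-1}.
\end{align*}
We have \(\eta^\delta=T^{-4\gamma}\) and \(\beta\le\gamma\). Replacing each \(V_j\) by \(f_j=\Pi V_j\) therefore changes the integral in \eqref{eq:incr} by at most \(CB^2T^{a_l-2\gamma}\).

The equation for \(U\) gives \((\partial_t+i\iota_j\omega)f_j=r_j\) with signs \(\iota_j=\pm1\). Applying \eqref{eq:G0} to \(U^\flat\), we find
\[
\|r_1\|_2\lesssim\eta^{-1}B^2T^{a_l-1},\qquad\|r_2\|_\infty\lesssim\eta^{-1}B^2T^{-2}.
\]
Since \(\lambda_N\ge\eta\), Lemma \ref{lem:normal} provides a bilinear operator \(\mathcal B\) with
\[
\omega^{-1}P_N(f_1f_2)=(\partial_t+i\omega)\mathcal B(f_1,f_2)-\mathcal B(r_1,f_2)-\mathcal B(f_1,r_2).
\]
The contribution of \(f_1f_2\) is thus \(\lesssim\eta^{-C_n-1}B^2T^{a_l-1}=B^2T^{a_l-1/2}\). This proves \eqref{eq:incr} and \eqref{eq:descent}.

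\emph{Step 5: the pointwise bound.}
Let \(|\alpha|\le k_0+n\) and \(J=x\cdot\nabla-i\sigma t\omega\). Put
\[
v=P_N(V-A^{-1}G)\quad\text{if }N>N_*,\qquad v=P_NV\quad\text{if }N\le N_*.
\]
The equation for \(V\) and the identity \([x\cdot\nabla,A^{-1}]=2\sigma A^{-1}\) give, away from \(\xi=0\),
\[
JV=SV-i\sigma t\omega^{-1}G,\qquad J(V-A^{-1}G)=SV-A^{-1}(x\cdot\nabla+2\sigma)G.
\]
We use the first identity for \(N\le N_*\) and the second for \(N>N_*\). The commutator \([J,P_N]\) is a multiplier of the same type as \(P_N\), and it obeys the same estimates. Rotations commute with \(J\), \(P_N\) and \(\omega\).

All orders that occur are at most \(k_0+d-2\). Hence \eqref{eq:verylow}, \eqref{eq:G2} and \eqref{eq:descent} hold with no growth in \(t\), and
\[
\sum_{|\nu|\le m_0}\bigl(\|\Omega^\nu v\|_2+\|\Omega^\nu Jv\|_2\bigr)\lesssim KB^2\lambda_N^{2\delta}.
\]
Lemma \ref{lem:decay} now gives \(|v|\lesssim KB^2\lambda_N^{2\delta}\la N\ra^{n/2}\rho\).

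It remains to bound \(A^{-1}P_NG\), whose kernel is \(O(N^{n-2\sigma}\la N(x-y)\ra^{-n})\). Put \(L=\rho(t,x)^{-2/n}\). If \(|x-y|\le L/4\), then \(\rho(t,y)\lesssim\rho(t,x)\); to see this, treat \(|x|\ge L/2\) and \(|x|<L/2\) separately. We use the Cauchy--Schwarz inequality on this ball and the \(L^1\)-norm of \(G\) outside it. By \eqref{eq:G1},
\[
|A^{-1}P_NG(t,x)|\lesssim N^{s_c}\bigl(\rho(t,x)\|\rho^{-1}G\|_2+L^{-n/2}\|G\|_1\bigr)\lesssim B^2N^{s_c}\rho(t,x).
\]
For \(N\le1\), these bounds and \eqref{eq:K} give (X1) for \(\mathcal IF(u)\), with constant \(CKB^2\).

For \(N>1\), they give \(|P_NV|\lesssim KB^2N^{n/2}\rho\). If \(|\alpha|\le k_0\), the same bound holds for \(P_N\nabla^nV\). We recover \(P_NV\) from \(P_N\nabla^nV\) by convolution with kernels \(h(N\cdot)\), where \(h\) is a Schwartz function. Since \(\rho(t,y)\lesssim\la x-y\ra^{n/2}\rho(t,x)\), this gains a factor \(N^{-n}\), and (X1) follows.
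\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
Each \(Z^\alpha e^{-it\omega}U_0\) has the form \(\eps e^{-it\omega}(f+i\omega^{-1}g)\) with Schwartz functions \(f,g\). Its dyadic pieces are \(O(\eps\min\{N^{n/2-\sigma},N^{-n}\})\) in \(L^2\). Together with Lemma \ref{lem:decay}, this gives \(\|e^{-it\omega}U_0\|_X\le C_1\eps\).

Define \(U^{(-1)}=0\) and \(U^{(j+1)}=e^{-it\omega}U_0+\mathcal IF(\re U^{(j)})\). If \(K\eps\) is small, Lemma \ref{lem:main} and induction give \(\|U^{(j)}\|_X\le2C_1\eps\) for all \(j\). In particular, the functions \(u^{(j)}=\re U^{(j)}\) are uniformly bounded, and so
\[
\|u^{(j+1)}(t)-u^{(j)}(t)\|_2\lesssim\int_0^t(t-s)\|u^{(j)}(s)-u^{(j-1)}(s)\|_2\,ds.
\]
Thus \(u^{(j)}\) converges in \(L^2\), locally uniformly on \([0,T_*)\). Then \(F(u^{(j)})\) converges in \(L^1\cap L^2\), and \(U^{(j)}\) converges in \(L^2\). The limit is a bounded solution. The same integral inequality shows that it agrees with \(u\) as long as both exist. Hence \(T_\eps\ge T_*\), and the stated bounds pass to the limit.

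If \(T_*=\infty\), then \eqref{eq:incr} with \(l=0\) also passes to the limit. It shows that each \(P_Ne^{it\omega}U(t)\) converges as \(t\to\infty\). Since \(\|P_NU(t)\|_2\lesssim\eps\lambda_N^\delta\), the sum over \(N\) converges as well.
\end{proof}

\section{Application to blow-up}\label{sec:blowup}
In this section \(F(u)=u^2\) and \(s_c\le0\). Then \(K=T_*^{(3\delta+|s_c|)/\sigma}\), so Proposition \ref{prop:exist} gives
\begin{equation}\label{eq:long}
T_\eps\ge T_*:=c\,\eps^{-\sigma/(3\delta+|s_c|)},\qquad\|u(t)\|_2\lesssim\eps\quad(t<T_*).
\end{equation}
Here \(\delta\) is arbitrarily small, and \(\sigma/|s_c|=2\sigma/(4\sigma-n)\). This proves all the lower bounds in Theorem \ref{thm:blowup}.

For the upper bounds, let \(\phi_R(x)=\la x/R\ra^{-n-2\sigma}\). By \cite[Lemma 2.1]{BV14} and scaling, \(|A\phi_R|\lesssim R^{-2\sigma}\phi_R\). For \(1\le T<T_\eps\), define
\[
q_T(x)=\frac1T\int_0^T\Bigl(1-\frac tT\Bigr)^4u(t,x)^2\,dt,\qquad M_T(R)=\int q_T\phi_R\,dx.
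\]
The averaged mass \(M_T(R)\) increases with \(R\).

\begin{lemma}\label{lem:apriori}
If \(1\le R\le T^{1/\sigma}\), then \(M_T(R)\lesssim R^{2s_c}+\eps/T\). If, in addition, \(s_c=0\) and \(2R\le T^{1/\sigma}\), then
\[
M_T(R)\lesssim\frac1{\log(T^{1/\sigma}/R)}+\frac\eps T.
\]
\end{lemma}
\begin{proof}
Multiply the equation by \(T^{-1}(1-t/T)^4\phi_R\) and integrate by parts. We have \(T^{-2}\le R^{-2\sigma}\) and \(T^{-1}\int_0^T(1-t/T)^2|u|\,dt\le q_T^{1/2}\). Therefore
\[
M_T(R)\lesssim R^{-2\sigma}\int q_T^{1/2}\phi_R\,dx+\frac\eps T.
\]
Put \(\varphi_R=\min\{|x|/R,1\}\phi_R\) and \(y(R)=\int q_T\varphi_R\,dx\le M_T(R)\). Since \(n\ge2\), we have \(\int\phi_R^2/\varphi_R\,dx\lesssim R^n\). The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:test}
M_T(R)\le CR^{s_c}y(R)^{1/2}+C\eps/T,
\end{equation}
and the first assertion follows.

Now let \(s_c=0\). We may assume that \(M_T(R)\ge2C\eps/T\). Let \(R_j=2^jR\), and let \(j_0\) be the largest \(j\) with \(R_j\le T^{1/\sigma}\). By \eqref{eq:test}, \(y(R_j)\gtrsim M_T(R_j)^2\) for \(j\le j_0\). Since \(\sum_{i\le j}\varphi_{R_i}\lesssim\phi_{R_j}\),
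\[
Y_j:=M_T(R)+\sum_{i=1}^jy(R_i)\lesssim M_T(R_j).
\]
Hence \(Y_j-Y_{j-1}\gtrsim Y_j^2\ge Y_jY_{j-1}\), that is, \(Y_{j-1}^{-1}-Y_j^{-1}\gtrsim1\). Summing over \(1\le j\le j_0\), we get \(j_0\lesssim1/M_T(R)\).
\end{proof}

The next lemma shows that the initial wave is not absorbed, however large the solution may become.

\begin{lemma}\label{lem:persist}
Let \((u_0,u_1)\ne(0,0)\) and \((n,\sigma)\ne(2,1/2)\). If \(\eps\) is small, then \(M_T(T)\gtrsim\eps^2\) for \(1\le T<T_\eps/4\).
\end{lemma}
\begin{proof}
Choose \(\psi_0\) with \(\hat\psi_0\in C_c^\infty(\R^n\setminus\{0\})\) and \(\la u_0+i\omega^{-1}u_1,\psi_0\ra=1\). Put \(\psi=e^{-it\omega}\psi_0\). The Hessian of \(|\xi|^\sigma\) is non-degenerate, so stationary phase for \(|x|\lesssim t\) and integration by parts elsewhere give
\begin{equation}\label{eq:psi}
|\psi|+|\omega^{-1}\psi|\lesssim(1+t)^{-n/2}\phi_{1+t}.
\end{equation}
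The function \(\Theta(t)=\la u,\psi\ra+i\la\partial_tu,\omega^{-1}\psi\ra\) satisfies \(\Theta(0)=\eps\) and \(\Theta'=i\la u^2,\omega^{-1}\psi\ra\).

By \eqref{eq:long}, we have \(\int_0^{T_*}|\Theta'|\,dt\lesssim\eps^2\log T_*=o(\eps)\). For \(T_*\le\tau\le T\), Lemma \ref{lem:apriori} gives
\[
\int_\tau^{2\tau}|\Theta'|\,dt\lesssim\tau^{1-n/2}M_{4\tau}(\tau^{1/\sigma})\lesssim\tau^{-\theta}+\eps\tau^{-n/2},\qquad\theta=\frac n2-1+\frac{2|s_c|}\sigma.
\]
Our assumption means that \(\sigma\theta-|s_c|=\sigma(n/2-1)+|s_c|>0\). Fix \(\delta\) so small that \(3\delta\) is less than this number. Then \(T_*^{-\theta}=o(\eps)\). Summing over \(\tau=2^jT_*\), we conclude that \(\re\Theta\ge\eps/2\) on \([0,T]\) when \(\eps\) is small.

Take a non-negative \(\zeta\in C_c^\infty((1/4,1/2))\) with integral one, and integrate \(T^{-1}\zeta(t/T)\Theta(t)\) in time. We move the time derivative off \(u\), using \(\partial_t\omega^{-1}\psi=-i\psi\). By \eqref{eq:psi} and the Cauchy--Schwarz inequality,
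\[
\eps\lesssim T^{-1-n/2}\int_{T/4}^{T/2}\!\int|u|\phi_T\,dx\,dt\lesssim M_T(T)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
If \(s_c<0\), the two lemmas give
\[
\eps^2\lesssim M_T(T)\le M_T(T^{1/\sigma})\lesssim T^{-2|s_c|/\sigma}+\eps/T\qquad(1\le T<T_\eps/4).
\]
Since \(|s_c|<\sigma\), this forces \(T\lesssim\eps^{-\sigma/|s_c|}\), and (1) follows. If \((n,\sigma)=(3,3/4)\), they give \(\eps^2\lesssim1/\log T+\eps/T\) for \(8\le T<T_\eps/4\), and (2) follows.

Finally, let \((n,\sigma)=(2,1/2)\), and suppose that \(u\) is globally bounded. In this paragraph, constants may depend on \(u\). Since \(H^1\subset L^4\), the functions \(Au\), \(u^2\) and \(\partial_t^2u\) are bounded in \(L^2\). Put
\[
e=\tfrac12(\partial_tu)^2+\tfrac12uAu-\tfrac13u^3.
\]
For small \(\eps\), the energy \(E_0=\int e(0)\,dx\) is positive. Let \(\chi_R=\chi(\cdot/R)\), where \(\chi\in C_c^\infty\) is non-negative and equals one near the origin. The inequality \(\bigl||\xi|-|\xi'|\bigr|\le|\xi-\xi'|\) gives \(\|[A,\chi_R]\|_{2\to2}\lesssim R^{-1}\). Hence
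\[
\Bigl|\frac d{dt}\int\chi_Re\,dx\Bigr|=\frac12\bigl|\la\partial_tu,[A,\chi_R]u\ra\bigr|\lesssim R^{-1}.
\]
For a large fixed \(L\) and all large \(T\), we therefore have \(\int\chi_{LT}e\,dx\ge E_0/2\) on \([0,T]\). Integrate this against \(T^{-1}\zeta(t/T)\), and integrate by parts once in the term \((\partial_tu)^2\). Every term then contains the factor \(\chi_{LT}u\), multiplied by a function that is bounded in \(L^2\). By Lemma \ref{lem:apriori},
\[
E_0\lesssim M_T(LT)^{1/2}\longrightarrow0\qquad(T\to\infty).
\]
This contradiction proves (3).
\end{proof}

\section{Examples}\label{sec:examples}
\begin{example}[Three dimensions]
The threshold is \(\sigma=3/4\). For the Cauchy process, small solutions of \(\partial_t^2u+\sqrt{-\Delta}\,u=u^2\) are global and scatter. For \(3/4\le\sigma<1\), linear waves are bounded in \(L^2\), but small nonlinear waves blow up. Kato's range \(n\le3\sigma\) contains none of these exponents. The lifespan exponent \(2\sigma/(4\sigma-3)\) tends to \(2\) as \(\sigma\uparrow1\), which is the value for the classical equation \cite{J79,L90}.
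\end{example}

\begin{example}[Two dimensions]
The threshold is \(\sigma=1/2\), where \(\omega=|D|^{1/2}\) is the dispersion relation of deep water waves. Small solutions scatter for \(\sigma<1/2\). They blow up at a time \(\eps^{-\sigma/(2\sigma-1)+o(1)}\) for \(\sigma>1/2\).
\end{example}

\begin{example}[Four dimensions]
Brownian motion on \(\R^4\) is transient but not strongly transient, and \(\partial_t^2u-\Delta u=u^2\) has small solutions that blow up \cite{YZ06}. Every stable subordination makes the process strongly transient. By Theorem \ref{thm:global}, it also restores global existence for small data.
\end{example}

\appendix
\section{Estimates for the free evolution}\label{app}
We use the notation of Section \ref{sec:exist}. In particular, \(J=x\cdot\nabla-i\sigma t\omega\), and \(\Omega^\nu\) is a product of \(|\nu|\) rotation fields.

\begin{lemma}\label{lem:decay}
There is an integer \(m_0=m_0(n)\) with the following property. If \(t\ge0\) and \(\hat v\) is supported in \(N/2\le|\xi|\le2N\), then
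\[
|v(x)|\lesssim\la N\ra^{n/2}\rho(t,x)\sum_{|\nu|\le m_0}\bigl(\|\Omega^\nu v\|_2+\|\Omega^\nu Jv\|_2\bigr).
\]
\end{lemma}
\begin{proof}
Let \(D\) denote the sum. We prove that
\[
|v(x)|\lesssim N^{n/2}\min\{\la tN^\sigma\ra^{-1},\la Nx\ra^{-n/2}\}\,D,
\]
which implies the lemma because \(n/2>\sigma\). By scaling, we may take \(N=1\).

Write \(v=e^{-it\omega}f\), so that \(Jv=e^{-it\omega}(x\cdot\nabla f)\). Put \(g(r,\vartheta)=r^{n-1}\hat f(r\vartheta)\). Given \(m\), Sobolev's inequality on the sphere bounds \(g\) and \(\partial_rg\) by \(CD\) in \(L^2_rC^m_\vartheta\), provided \(m_0\) is large enough. We have
\[
v(x)=c\int_{1/2}^2e^{-itr^\sigma}\int_{S^{n-1}}e^{irx\cdot\vartheta}g(r,\vartheta)\,d\vartheta\,dr.
\]
For \(|x|\le1\), one integration by parts in \(r\) gives \(|v(x)|\lesssim\la t\ra^{-1}D\).

For \(|x|>1\), stationary phase on the sphere \cite[Chapter VIII]{St93}, with \(m\) large, expresses the inner integral as
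\[
|x|^{-(n-1)/2}\sum_\pm e^{\pm ir|x|}b_\pm(r,x),\qquad\|b_\pm(\cdot,x)\|_{W^{1,1}(1/2,2)}\lesssim D.
\]
The remaining phases are \(-tr^\sigma\pm r|x|\). If \(t\) is comparable to \(|x|\), their second derivatives are \(\gtrsim|x|\) in absolute value. Van der Corput's lemma then gives \(|v(x)|\lesssim|x|^{-n/2}D\), which is also \(\lesssim\la t\ra^{-1}D\). Otherwise their first derivatives are monotone and \(\gtrsim t+|x|\) in absolute value, and \(|v(x)|\lesssim|x|^{-(n-1)/2}(t+|x|)^{-1}D\).
\end{proof}

Recall that \(\mathcal WG(t)=\int_0^t\omega^{-1}\sin((t-s)\omega)G(s)\,ds\) and \(\rho_T=\rho(T,\cdot)\).

\begin{lemma}\label{lem:smooth}
Let \(T\ge1\) and \(N\le1\). As operators on \(L^2(Q_T)\),
\[
\|\rho_T^{1/2}\mathcal WP_{>1}\rho_T^{1/2}\|\lesssim1,\qquad\|\rho_T^{1/2}\mathcal WP_N\rho_T^{1/2}\|\lesssim\min\{N^{s_c-\delta},\,TN^{n/2-\sigma}\}.
\]
\end{lemma}
\begin{proof}
The first estimate follows from \(\|\mathcal WP_{>1}\|\lesssim T\) and \(\rho_T\le T^{-1}\). The bound \(TN^{n/2-\sigma}\) follows from \(\rho_T^{1/2}\le|x|^{-n/4}\) and Hardy's inequality, applied on both sides.

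For the remaining bound we use the Agmon--H\"ormander estimate \cite[Theorem 14.2.2]{H83}. It states that, if \(\chi\in C_c^\infty\) and \(p\) is real and smooth with \(\nabla p\ne0\) near \(\operatorname{supp}\chi\), then \(f_z=\chi(D)(p(D)-z)^{-1}f\) satisfies
\[
\sup_{j\ge0}2^{-j/2}\|f_z\|_{L^2(E_j)}\le C\sum_{j\ge0}2^{j/2}\|f\|_{L^2(E_j)}
\]
uniformly in \(z\notin\R\). Here \(E_0\) is the unit ball and \(E_j=\{2^{j-1}\le|x|<2^j\}\). Take \(p=|\xi|^\sigma\). The Fourier transform in \(t\) and Plancherel's theorem give, uniformly in \(T\),
\begin{equation}\label{eq:AH}
\|\la x/L\ra^{-b}\,\mathcal WP_1\la x/L\ra^{-b}\|\lesssim L\qquad(b>1/2,\ L\ge1).
\end{equation}
For \(\tilde\chi\in C_c^\infty\), the operator \(\la x\ra^{-b}\tilde\chi(D)\la x\ra^b\) maps \(L^2\) into \(L^2\cap L^\infty\). Hence \(|x|^{-b}\tilde\chi(D)\la x\ra^b\) is bounded on \(L^2\) when \(0\le b<n/2\). Combining this with \eqref{eq:AH} for \(L=1\) and rescaling, we get
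\begin{equation}\label{eq:hom}
\||x|^{-b}\,\mathcal WP_N|x|^{-b}\|\lesssim N^{2b-2\sigma}\qquad(1/2<b<n/2).
\end{equation}
If \(n\ge3\), the choice \(b=n/4\) completes the proof.

Let \(n=2\), so that \(s_c=1-2\sigma\) and \(\rho_T\le T^{-1}\la x/T\ra^{-1}\). For \(1/2<b<1\), we have
\[
\|\la x/T\ra^{-b}\,\mathcal WP_N\la x/T\ra^{-b}\|\lesssim TN^{s_c}.
\]
This follows from \eqref{eq:AH} with \(L=TN\) when \(TN\ge1\), and from \eqref{eq:hom} when \(TN<1\). For \(b=0\), the same norm is \(\lesssim TN^{-\sigma}\). Interpolation of the weights gives
\[
\|\la x/T\ra^{-1/2}\,\mathcal WP_N\la x/T\ra^{-1/2}\|\lesssim TN^{\vartheta s_c-(1-\vartheta)\sigma},\qquad\vartheta=\frac1{2b}.
\]
The exponent is at least \(s_c-\delta\) when \(b\) is close to \(1/2\).
\end{proof}

\begin{lemma}\label{lem:normal}
There is a constant \(C_n\ge1\), depending only on \(n\), with the following property. Let \(0<\eta\le\lambda_N\) and \(\iota_1,\iota_2\in\{1,-1\}\). Then there is a bilinear Fourier multiplier \(\mathcal B\) such that
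\[
\|\mathcal B(f_1,f_2)\|_2\lesssim\eta^{-C_n}\|f_1\|_2\|f_2\|_\infty
\]
and, whenever \(\hat f_1,\hat f_2\) are supported in \(\eta/2\le|\xi|\le2/\eta\),
\[
i\omega\mathcal B(f_1,f_2)-\mathcal B(i\iota_1\omega f_1,f_2)-\mathcal B(f_1,i\iota_2\omega f_2)=\omega^{-1}P_N(f_1f_2).
\]
\end{lemma}
\begin{proof}
If \(a,b,c\) are the side lengths of a triangle, concavity gives
\[
a^\sigma+b^\sigma-c^\sigma\ge a^\sigma+b^\sigma-(a+b)^\sigma\ge(2-2^\sigma)\min\{a,b\}^\sigma.
\]
Hence the phase \(\Psi=|\xi_1+\xi_2|^\sigma-\iota_1|\xi_1|^\sigma-\iota_2|\xi_2|^\sigma\) satisfies
\[
|\Psi|\gtrsim\min\{|\xi_1|,|\xi_2|,|\xi_1+\xi_2|\}^\sigma.
\]
Let \(\chi_N\) be the symbol of \(P_N\). Let \(\chi_\eta\) be a sum of Littlewood--Paley symbols that equals one on \(\eta/2\le|\xi|\le2/\eta\) and is supported in \(\eta/16\le|\xi|\le16/\eta\). Define \(\mathcal B\) by the symbol
\[
\frac{\chi_N(\xi_1+\xi_2)\chi_\eta(\xi_1)\chi_\eta(\xi_2)}{i\,|\xi_1+\xi_2|^\sigma\,\Psi(\xi_1,\xi_2)}.
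\]
The identity is then immediate. The symbol is supported in a ball of radius \(C/\eta\) in \(\R^{2n}\), and \(|\Psi|\gtrsim\eta\) on its support. Its derivatives of order at most \(2n+2\) are therefore bounded by a fixed power of \(1/\eta\). It follows that its kernel has \(L^1\)-norm \(O(\eta^{-C_n})\), and Minkowski's inequality gives the estimate.
\end{proof}

\begin{thebibliography}{GMS12}
\bibitem[BV14]{BV14} M. Bonforte and J. L. V\'azquez, Quantitative local and global a priori estimates for fractional nonlinear diffusion equations, Adv. Math. 250 (2014), 242--284.
\bibitem[DF21]{DF21} M. D'Abbicco and K. Fujiwara, A test function method for evolution equations with fractional powers of the Laplace operator, Nonlinear Anal. 202 (2021), 112114.
\bibitem[EL19]{EL19} M. R. Ebert and L. M. Louren\c{c}o, The critical exponent for evolution models with power non-linearity, in: New Tools for Nonlinear PDEs and Application, Birkh\"auser, 2019.
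\bibitem[GLS97]{GLS97} V. Georgiev, H. Lindblad and C. D. Sogge, Weighted Strichartz estimates and global existence for semilinear wave equations, Amer. J. Math. 119 (1997), 1291--1319.
\bibitem[GMS12]{GMS12} P. Germain, N. Masmoudi and J. Shatah, Global solutions for the gravity water waves equation in dimension 3, Ann. of Math. 175 (2012), 691--754.
\bibitem[H83]{H83} L. H\"ormander, The Analysis of Linear Partial Differential Operators II, Springer, 1983.
\bibitem[IS19]{IS19} M. Ikeda and M. Sobajima, Sharp upper bound for lifespan of solutions to some critical semilinear parabolic, dispersive and hyperbolic equations via a test function method, Nonlinear Anal. 182 (2019), 57--74.
\bibitem[ISW19]{ISW19} M. Ikeda, M. Sobajima and K. Wakasa, Blow-up phenomena of semilinear wave equations and their weakly coupled systems, J. Differential Equations 267 (2019), 5165--5201.
\bibitem[J79]{J79} F. John, Blow-up of solutions of nonlinear wave equations in three space dimensions, Manuscripta Math. 28 (1979), 235--268.
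\bibitem[K66]{K66} T. Kato, Wave operators and similarity for some non-selfadjoint operators, Math. Ann. 162 (1966), 258--279.
\bibitem[K80]{K80} T. Kato, Blow-up of solutions of some nonlinear hyperbolic equations, Comm. Pure Appl. Math. 33 (1980), 501--505.
\bibitem[KSS02]{KSS02} M. Keel, H. F. Smith and C. D. Sogge, Almost global existence for some semilinear wave equations, J. Anal. Math. 87 (2002), 265--279.
\bibitem[Kl85]{Kl85} S. Klainerman, Uniform decay estimates and the Lorentz invariance of the classical wave equation, Comm. Pure Appl. Math. 38 (1985), 321--332.
\bibitem[L90]{L90} H. Lindblad, Blow-up for solutions of \(\Box u=|u|^p\) with small initial data, Comm. Partial Differential Equations 15 (1990), 757--821.
\bibitem[MS]{MS} H. Miyazaki and M. Sobajima, Threshold for the existence of scattering states for nonlinear Schr\"odinger equations without gauge invariance, preprint.
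\bibitem[OS26]{OS26} T. Ooi and M. Sobajima, Subcriticality of subordinated Schr\"odinger operators and their application to wave equations, arXiv:2604.07845.
\bibitem[SW04]{SW04} K. Sato and T. Watanabe, Moments of last exit times for L\'evy processes, Ann. Inst. H. Poincar\'e Probab. Statist. 40 (2004), 207--225.
\bibitem[Sh85]{Sh85} J. Shatah, Normal forms and quadratic nonlinear Klein--Gordon equations, Comm. Pure Appl. Math. 38 (1985), 685--696.
\bibitem[So25]{So25} M. Sobajima, Remarks on criticality theory for Schr\"odinger operators and its application to wave equations with potentials, arXiv:2505.11028.
\bibitem[St93]{St93} E. M. Stein, Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals, Princeton University Press, 1993.
\bibitem[YZ06]{YZ06} B. T. Yordanov and Q. S. Zhang, Finite time blow up for critical wave equations in high dimensions, J. Funct. Anal. 231 (2006), 361--374.
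\end{thebibliography}

\end{document}
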